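\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Thresholds for Hamiltonicity in random regular\\ uniform hypergraphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $s\geq 3$ and let $\cG(n,r,s)$ be a uniformly random simple $r$-regular $s$-uniform hypergraph on $n$ vertices. Altman, Greenhill, Isaev and Ramadurai found the threshold $\rho(s)$ for the existence of a loose Hamilton cycle when $r$ is constant. We prove that $\cG(n,r,s)$ asymptotically almost surely has a loose Hamilton cycle for every degree $r=r(n)$ with $\rho(s)<r\leq\binom{n-1}{s-1}$. This establishes a conjecture of Dudek, Frieze, Ruci\'nski and \v{S}ileikis in full, with the best possible constant. Whenever $r\to\infty$, we show that the number of loose Hamilton cycles is concentrated around an explicit value.

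For $2\leq\ell<s$ we also locate the threshold for $\ell$-overlapping Hamilton cycles, which has order $n^{\ell-1}$, to within any additive error of larger order than $n^{\ell-2}$.
\end{abstract}

\section{Introduction}\label{s:intro}

An $s$-\emph{uniform hypergraph} on $[n]=\{1,\ldots,n\}$ is a set of $s$-subsets of $[n]$, called \emph{edges}. In particular, all our hypergraphs are simple. A hypergraph is $r$-\emph{regular} if each vertex lies in exactly $r$ edges. Throughout, $s\geq3$ is fixed, and $r=r(n)$ is an integer with $s\mid rn$ and
\[ 1\leq r\leq N:=\binom{n-1}{s-1}. \]
We write $\cG(n,r,s)$ for a hypergraph chosen uniformly from the $r$-regular $s$-uniform hypergraphs on $[n]$.

Let $1\leq \ell<s$, put $d=s-\ell$, and suppose that $t=n/d$ is an integer. An $\ell$-\emph{overlapping Hamilton cycle} is a hypergraph whose vertices can be identified with $\mathbb{Z}_n$ so that its edges are
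\begin{equation}\label{cycle}
 e_i=\{id,\,id+1,\ldots,id+s-1\},\qquad i\in\mathbb{Z}_t.
\end{equation}
When $\ell=1$ the cycle is called \emph{loose}. Let $Y^{(\ell)}$ be the number of $\ell$-overlapping Hamilton cycles in $\cG(n,r,s)$, and let $Y=Y^{(1)}$. Limits are taken as $n\to\infty$ along any infinite set of integers satisfying the divisibility conditions above. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$.

A random $r$-regular graph is a.a.s.\ Hamiltonian for all $3\leq r\leq n-1$. This was proved for fixed $r$ by Robinson and Wormald~\cite{RW}, and for growing $r$ by Cooper, Frieze and Reed~\cite{CFR} and Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW}. Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite[Conjecture~1]{DFRS1} conjectured the analogue for hypergraphs: $\cG(n,r,s)$ a.a.s.\ has a loose Hamilton cycle whenever $r$ exceeds a constant depending only on $s$. They proved this for $\ln n\ll r\leq n^{s-1}/C$, where $C$ is a large constant~\cite{DFRS1,DFRS2}. Altman, Greenhill, Isaev and Ramadurai~\cite{AGIR} then settled the case of fixed $r$. Their threshold $\rho(s)$ is the unique $\rho\in(2,\infty)$ with
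\[ (\rho-1)(s-1)\left(\frac{\rho s-\rho-s}{\rho s-\rho}\right)^{(s-1)(\rho s-\rho-s)/s}=1. \]
For example, $\rho(3)=3$, and $\rho(s)\sim e^{s-1}/(s-1)$ for large $s$. They left open the range in which $r\to\infty$ and $r=O(\ln n)$. Our main result removes every restriction on the degree.

\begin{thm}\label{main}
Fix $s\geq3$ and let $r=r(n)$ satisfy $1\leq r\leq\binom{n-1}{s-1}$. Then
\[
\Pr\big(\cG(n,r,s)\text{ has a loose Hamilton cycle}\big)\longrightarrow
\begin{cases}1&\text{if $r>\rho(s)$,}\\ 0&\text{if $r\leq\rho(s)$.}\end{cases}
\]
\end{thm}

For bounded $r$ we rely on~\cite{AGIR}. All other degrees are covered by the following stronger statement, which has no condition on how slowly or quickly $r$ grows.

\begin{thm}\label{count}
Fix $s\geq3$ and suppose that $r\to\infty$ with $r\leq\binom{n-1}{s-1}$. Then
\[
\E Y\sim e^{s/2}(s-1)\sqrt{\frac{\pi}{2n}}\left((r-1)(s-1)\left(\frac{rs-r-s}{rs-r}\right)^{(s-1)(rs-r-s)/s}\right)^{n/(s-1)}
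\]
and $\E(Y^2)\sim(\E Y)^2$. In particular, $Y/\E Y\to1$ in probability.
\end{thm}

In contrast, $Y/\E Y$ has a nondegenerate limit law when $r>\rho(s)$ is fixed~\cite{AGIR}.

Our method also applies to larger overlaps. Let $c$ be the remainder of $s$ on division by $d$, and let $\lambda=c!\,(d-c)!$. For large $n$, the cycle (\ref{cycle}) has $2t\lambda^t$ automorphisms (see~\cite[Section~2.1]{AGIR}). Define
\begin{equation}\label{rstar}
 r^*=N\lambda\left(\frac{2t}{n!}\right)^{1/t}\sim\frac{\lambda\, e^{s-\ell}}{(s-1)!}\,n^{\ell-1}.
\end{equation}

\begin{thm}\label{overlap}
Fix $s>\ell\geq2$ and let $r=r(n)$ satisfy $1\leq r\leq\binom{n-1}{s-1}$. Then
\[
\Pr\big(Y^{(\ell)}>0\big)\longrightarrow
\begin{cases}1&\text{if $(r-r^*)/n^{\ell-2}\to+\infty$,}\\ 0&\text{if $(r-r^*)/n^{\ell-2}\to-\infty$.}\end{cases}
\]
\end{thm}

For $\ell=2$ this determines the threshold degree, which is linear in $n$, up to an additive error that may tend to infinity arbitrarily slowly. The limiting distribution of $Y^{(\ell)}$ above the threshold is given in Theorem~\ref{distribution}.

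\subsection{Related results}

The results of~\cite{DFRS1,DFRS2} come from embedding a random hypergraph with independently chosen edges into $\cG(n,r,s)$. Loose Hamilton cycles in the former model are now well understood. Frieze and P\'erez-Gim\'enez~\cite{FP1,FP2} found the sharp threshold, using~\cite{AGIR} and a contiguity theorem for fixed degree, and Le\'on and Liu~\cite{LL} proved a hitting time theorem. Such an embedding cannot reach degrees $r=o(\ln n)$, since the embedded hypergraph would have isolated vertices.

For $\ell\geq2$, it was conjectured in~\cite[Conjecture~2]{DFRS1} that $\cG(n,r,s)$ a.a.s.\ has an $\ell$-overlapping Hamilton cycle when $r\gg n^{\ell-1}$. This was proved in~\cite{DFRS2} for $r\leq n^{s-1}/C$. There is a.a.s.\ no such cycle when $r=o(n^{\ell-1})$, by~\cite[Theorem~1.2]{AGIR} and the work of Espuny D\'iaz, Joos, K\"uhn and Osthus~\cite{EJKO}. In the binomial model, Narayanan and Schacht~\cite{NS} found the sharp threshold, and Chin~\cite{Chin} showed that a cycle appears as soon as the expected number diverges. Combining~\cite{NS} with~\cite{DFRS2} gives existence for $(1+\varepsilon)r^*\leq r=o(n^{s-1})$, but the embedding discards too many edges to give the window in Theorem~\ref{overlap}. That theorem is the regular analogue of Chin's result, and it includes the second conjecture for all degrees.

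Our proofs rest on an asymptotic formula for the probability that $\cG(n,r,s)$ contains a given hypergraph of bounded degree (Theorem~\ref{prob}). Aldosari and Greenhill~\cite{AG} obtained a formula of this kind, and an expression for $\E Y$, in a sparse range which requires $r=o(n^{1/2})$. Conditional edge probabilities were estimated to within a factor $1+o(1)$ in~\cite{EJKO}. We need a factor $1+o(1/n)$, because a Hamilton cycle has linearly many edges.

\section{Main ideas}\label{s:ideas}

Write $G=\cG(n,r,s)$ and
\[ M=\binom ns,\qquad m=\frac{rn}{s},\qquad p=\frac rN=\frac mM, \]
and let $(x)_k=x(x-1)\cdots(x-k+1)$. We use $+$ for adding an edge to a hypergraph or a vertex to a set. Implicit constants may depend on $s$ and on other parameters declared to be fixed, and $n$ is always assumed to be large.

For an $s$-uniform hypergraph $X$ on $[n]$ with $k$ edges and degrees $x_1,\ldots,x_n$, define
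\[ \Phi(X)=\left(\frac{n^s}{M}\right)^k\frac{(m)_k}{(sm)_{sk}}\prod_{v\in[n]}(r)_{x_v}. \]

\begin{thm}\label{prob}
Fix $s\geq3$ and $\Delta\geq1$, and suppose that $r\to\infty$ with $r\leq N$. Then
\[ \Pr(X\subseteq G)=(1+o(1))\,\Phi(X), \]
uniformly over all $s$-uniform hypergraphs $X$ on $[n]$ with maximum degree at most $\Delta$.
\end{thm}

Expanding the falling factorials shows that, under the same assumptions,
\begin{equation}\label{expand}
\Phi(X)=p^k\exp\left(\frac{sk-\sum_v x_v^2}{2r}+\frac{(s-1)k^2}{2m}+O\Big(\frac{n}{r^2}\Big)\right)=p^k e^{O(n/r)}.
\end{equation}

\subsection{Comparison with the configuration model}

In this subsection $\ell=1$, so $t=n/(s-1)$. Give each vertex a set of $r$ \emph{points}, and let $\cF$ be a uniformly random partition of the $rn$ points into \emph{parts} of size $s$. Each part projects to a multiset of vertices. The number of partitions of $x$ points into parts of size $s$ is
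\begin{equation}\label{Pi}
\Pi(x)=\frac{x!}{(x/s)!\,(s!)^{x/s}}=\big(1+O(1/x)\big)\sqrt{s}\,\frac{(x/e)^{(s-1)x/s}}{((s-1)!)^{x/s}}.
\end{equation}
Let $Z$ be the number of sets of $t$ parts of $\cF$ which project to a loose Hamilton cycle. Put
\[ A=(r-1)(s-1),\qquad B=A-1=rs-r-s,\qquad \alpha^*=\frac{B}{B+s}. \]

When $r\to\infty$, the projection of $\cF$ is a.a.s.\ not simple, so the usual conditioning argument is unavailable. We compare moments instead.

\begin{lemma}\label{transfer}
Suppose that $r\to\infty$ with $r\leq N$. Then
\begin{equation}\label{EZ}
\E Z\sim(s-1)\sqrt{\frac{\pi}{2n}}\;A^t\,(\alpha^*)^{Bn/s}\longrightarrow\infty.
\end{equation}
Moreover, $\E Y\sim e^{s/2}\,\E Z$ and $\E(Y^2)\leq(1+o(1))\,e^{s}\,\E(Z^2)$.
\end{lemma}

\begin{proof}
The expected number of sets of $k$ parts of $\cF$ projecting to a given hypergraph $X$ with $k$ edges is
\[ \Phi_0(X)=\frac{\Pi(rn-sk)}{\Pi(rn)}\prod_v(r)_{x_v}=\omega^{-k}\Phi(X),\qquad\text{where } \omega=\frac{n^s}{(n)_s}\geq 1. \]
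Since $rn=(B+s)t$, we get
\[ \E Z=\frac{n!}{2t\,((s-2)!)^t}\,r^n(r-1)^t\,\frac{\Pi(Bt)}{\Pi((B+s)t)}, \]
and (\ref{Pi}) gives the formula in (\ref{EZ}), as in~\cite{AGIR}. It diverges because $(\alpha^*)^{B/s}\geq1/e$ and $A\to\infty$.

Next, $\omega^t\to e^{s/2}$, so Theorem~\ref{prob} gives $\E Y\sim e^{s/2}\E Z$. Summing over ordered pairs of loose Hamilton cycles, it also gives
\[ \E(Y^2)\sim\sum_{H,H'}\Phi(H\cup H')\leq\omega^{2t}\sum_{H,H'}\Phi_0(H\cup H'). \]
The last sum is the contribution to $\E(Z^2)$ from those pairs in which every common edge is represented by the same part in both cycles. So it is at most $\E(Z^2)$.
\end{proof}

\subsection{Structure of the rest of the paper}

Theorem~\ref{prob} is proved in Section~\ref{s:prob}. In Section~\ref{s:second} we show that $\E(Z^2)\sim(\E Z)^2$ whenever $r\to\infty$. For fixed $r$, the second moment is evaluated in~\cite{AGIR} by Laplace summation over four variables. We obtain an estimate that is uniform in $r$ by reducing the sum to an expectation for a renewal process. Section~\ref{s:paths} treats overlaps $\ell\geq2$, and the three theorems of the introduction are deduced in Section~\ref{s:proofs}.

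\section{The probability of a given subhypergraph}\label{s:prob}

We add the edges of $X$ one at a time. At each step we compare the conditional probabilities of two $s$-sets that differ in one vertex, and then normalise. Comparisons of this type are central to the enumeration method of Kam\v{c}ev, Liebenau and Wormald~\cite{KLW}. We make them by resampling the edges at two vertices, an operation known as a trade in the Curveball algorithm~\cite{Curveball}.

Let $u\neq v$ be vertices and let $\cK$ be a family of $(s-1)$-subsets of $[n]\setminus\{u,v\}$. Given a hypergraph, let $\cS$ be the set of $J\in\cK$ such that exactly one of $J+u$, $J+v$ is an edge. Let $a_u$ be the number of $J\in\cS$ for which this edge is $J+u$, and let $a_v=|\cS|-a_u$. A \emph{trade} chooses afresh, for each $J\in\cS$, which of the two sets is an edge. Trades preserve $\cS$, and so they partition the hypergraphs into classes. Within a class the degree sequence depends only on $a_u$, and there are $\binom{|\cS|}{a_u}$ members with a given value of $a_u$.

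Let $G_p$ be the \emph{binomial hypergraph}, which contains each $s$-set independently with probability $p$. We begin with two standard estimates.

\begin{lemma}\label{regular}
The probability that $G_p$ is $r$-regular is at least $(M+1)^{-1}(N+1)^{-n}$.
\end{lemma}

\begin{proof}
The most likely number of edges is $pM=m$, so it has probability at least $1/(M+1)$. There are at most $(N+1)^n$ degree sequences. It therefore suffices to show that, among sequences with sum $rn$, the constant one has the most realisations.

Suppose that the degree of $u$ exceeds that of $v$ by at least $2$. Take $\cK$ to be all $(s-1)$-subsets of $[n]\setminus\{u,v\}$. Then $a_u\geq a_v+2$ in every realisation, so $\binom{|\cS|}{a_u-1}\geq\binom{|\cS|}{a_u}$. Hence moving one unit of degree from $u$ to $v$ does not decrease the number of realisations. Repeating this step leads to the constant sequence.
\end{proof}

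The next proof uses a switching of the kind found in~\cite{DFRS2,EJKO}.

\begin{lemma}\label{switch}
Let $1\leq D\leq n\ln^2n$ and let $X$ have bounded maximum degree. Let $Q$ be uniform over a nonempty set consisting of all $s$-uniform hypergraphs that share no edge with $X$ and have a given degree sequence, with maximum at most $D$ and average at least $D/2$. Then, for fixed $j$, any $j$ distinct $s$-sets all lie in $Q$ with probability $O((D/N)^j)$.
\end{lemma}

\begin{proof}
Conditioning on the presence of an edge amounts to reducing $s$ degrees by one and adding that edge to $X$. So it suffices to treat $j=1$, assuming only that the average degree is at least $D/3$.

Suppose that $f=\{v_1,\ldots,v_s\}\in Q$. Form an $s\times s$ array whose first row is $(v_1,\ldots,v_s)$ and whose other rows are orderings of edges of $Q$. There are at least $(nD/3)^{s-1}$ such arrays. Two rows intersect in $O(D(nD)^{s-2})$ of them. Some column is an edge of $Q\cup X$ in $O(D^s)$ of them, since there are $O(D)$ choices for that column and then $O(D)$ choices for each remaining row. As $D=o(n^{s-1})$, this leaves $\Omega((nD)^{s-1})$ arrays.

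For each of these, replacing the rows by the columns gives a possible value of $Q$ that does not contain $f$. Each hypergraph is obtained in $O(D^s)$ ways, because the $i$th column must be one of its edges at $v_i$. Therefore $\Pr(f\in Q)=O(D^s/(nD)^{s-1})=O(D/N)$.
\end{proof}

For the rest of this section, assume that $r\to\infty$. Let $X$ have $k$ edges and maximum degree at most $\Delta$, and suppose that
\begin{equation}\label{hyp}
\Pr(X\subseteq G)\geq(p/2)^k.
\end{equation}
Write $\Pr_X$ and $\E_X$ for probability and expectation conditioned on $X\subseteq G$. Put $r_v=r-x_v$, and for each $s$-set $e\notin X$ put $P(e)=\Pr_X(e\in G)$. These probabilities sum to $m-k$, so their maximum $P^*$ is at least $p/2$. All estimates below are uniform in $X$.

\begin{lemma}\label{compare}
If $K+u$ and $K+v$ are distinct $s$-sets outside $X$, then
\[ r_v\,P(K+u)-r_u\,P(K+v)=o(rP^*/n). \]
\end{lemma}

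\begin{proof}
Let $\cK$ consist of the $(s-1)$-sets $J\subseteq[n]\setminus\{u,v\}$ with $J+u\notin X$ and $J+v\notin X$. Thus $K\in\cK$. Trades do not affect the edges of $X$. Given the class of $G$, regularity determines $a_u$, and the sets assigned to $u$ form a uniformly random $a_u$-subset of $\cS$. Hence
\begin{equation}\label{trade}
P(K+u)-P(K+v)=\E_X\left(\one_{K\in\cS}\,\frac{a_u-a_v}{a_u+a_v}\right).
\end{equation}

Let $\cB$ be the family of $s$-sets outside $X$ that arise from an edge of $X$ by exchanging $u$ and $v$. It has at most $2\Delta$ members and contains neither $K+u$ nor $K+v$. Let $b_u,b_v\leq\Delta$ be the numbers of edges of $G\cap\cB$ at $u$ and at $v$. Let $h$ be the number of edges of $G\setminus X$ containing both $u$ and $v$, plus the number of $J\in\cK$ with $J+u,\,J+v\in G$. Counting the edges of $G\setminus X$ at $u$ and at $v$ gives
\begin{equation}\label{auav}
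a_u=r_u-h-b_u,\qquad a_v=r_v-h-b_v.
\end{equation}
In particular, $|a_u-a_v|\leq2\Delta$. In the first two cases below we have $r_u-r_v=o(r/n)$, so it is enough to show that (\ref{trade}) is $o(P^*/n)$.

\medskip\noindent\emph{Case 1: $\min\{r,N-r\}\geq n\ln^2n$.}
In $G_p$, the size of $\cS$ is binomial with mean $2p(1-p)|\cK|\geq(1-o(1))n\ln^2n$. By the Chernoff bound, it is below $\frac12n\ln^2n$ with probability $e^{-\Omega(n\ln^2n)}$. By Lemma~\ref{regular} and (\ref{hyp}), $G_p$ is $r$-regular and contains $X$ with probability at least $e^{-O(n\ln n)}$. So the same tail bound holds under $\Pr_X$. Since $\Pr_X(K\in\cS)\leq2P^*$, the absolute value of (\ref{trade}) is at most
\[ \frac{8\Delta P^*}{n\ln^2n}+e^{-\Omega(n\ln^2n)}=o(P^*/n). \]

\medskip\noindent\emph{Case 2: $N-r<n\ln^2n$.}
Here $P^*\geq1/3$, and we may assume that $r<N$. Suppose that $\cB\subseteq G$. Then both $J+u$ and $J+v$ are edges for every $(s-1)$-set $J\notin\cK$ avoiding $u$ and $v$, so regularity gives $a_u=a_v$. Thus the integrand in (\ref{trade}) vanishes unless the complement of $G$ contains a member of $\cB$ and one of $K+u$, $K+v$. Apply Lemma~\ref{switch} to this complement, with $D=N-r$. It shows that (\ref{trade}) is $O(n^{-2}\ln^4n)$.

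\medskip\noindent\emph{Case 3: $r<n\ln^2n$.}
Now $p=O(n^{-1}\ln^2n)$. Let $\theta=(r_u-r_v)/(r_u+r_v)=O(1/r)$. When $K\in\cS$,
\begin{equation}\label{error}
\frac{a_u-a_v}{a_u+a_v}-\theta=O\left(\frac{b_u+b_v}{r}+\frac{h^2}{r^2}\right).
\end{equation}
Indeed, for $h\leq r/2$ the left side is $O((b_u+b_v)/r+h/r^2)$ by (\ref{auav}), and for $h>r/2$ it is at most $2$ in absolute value.

Apply Lemma~\ref{switch} to $G\setminus X$, with $D=r$. It gives
\[ \E_X\big(\one_{K\in\cS}(b_u+b_v)\big)=O(p^2),\qquad {\Pr}_X(K\in\cS)=P(K+u)+P(K+v)+O(p^2). \]
When $K\in\cS$, the variable $h$ counts which of $O(N/n)$ single $s$-sets and at most $N$ pairs of $s$-sets are present. All the $s$-sets involved are distinct and different from $K+u$ and $K+v$. So the same lemma gives
\[ \E_X\big(\one_{K\in\cS}\,h^2\big)=O\big(p(\zeta+\zeta^2)\big),\qquad\text{where } \zeta=\frac{Np}{n}+Np^2=r\Big(\frac1n+p\Big). \]
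Substitute these estimates and (\ref{error}) into (\ref{trade}), and use $p/r=1/N$. We obtain
\[ P(K+u)-P(K+v)=\theta\big(P(K+u)+P(K+v)\big)+O\left(p\Big(\frac1N+\frac1{rn}+\frac{\ln^4n}{n^2}\Big)\right). \]
The error term is $o(p/n)$. Multiplying by $(r_u+r_v)/2$ and rearranging gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prob}]
Suppose first that $X$ satisfies (\ref{hyp}), and let $w(e)=\prod_{v\in e}r_v\sim r^s$. By Lemma~\ref{compare}, the values of $P/w$ at two $s$-sets outside $X$ that differ in one vertex are within $o(P^*/(nr^s))$ of each other.

Any $e,e'\notin X$ are joined by $2s$ such steps. To see this, choose an $s$-set $f\notin X$ which avoids $e\cup e'$ and all edges of $X$ meeting $e\cup e'$. Then pass from $e$ to $f$ to $e'$, changing one vertex at a time. Since the maximum of $P/w$ is asymptotic to $P^*/r^s$, it follows that $P/w$ is constant up to a factor $1+o(1/n)$.

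To find the constant, write $r_v=\bar r(1+\varepsilon_v)$, where $\bar r=s(m-k)/n$. Then $\sum_v\varepsilon_v=0$ and $\varepsilon_v=O(1/r)$. For $2\leq i\leq s$, expanding $(\sum_v\varepsilon_v)^i=0$ shows that the $i$th elementary symmetric function of the $\varepsilon_v$ is $O(n^{i-1}r^{-i})$. Therefore
\[ \sum_{e\notin X}w(e)=M\bar r^{\,s}\left(1+O\Big(\frac1{nr^2}+\frac kM\Big)\right)=(1+o(1/n))\,M\bar r^{\,s}. \]
As the $P(e)$ sum to $m-k$, we conclude that
\[ P(e)=(1+o(1/n))\,\frac{n^s}{M}\,\frac{(m-k)\,w(e)}{(s(m-k))^s}=(1+o(1/n))\,\frac{\Phi(X+e)}{\Phi(X)}. \]
In particular $P(e)\sim p$, so $X+e$ also satisfies (\ref{hyp}).

The empty hypergraph satisfies (\ref{hyp}). Hence we may build any $X$ of maximum degree at most $\Delta$ one edge at a time, and multiply the $O(n)$ resulting estimates.
\end{proof}

\section{The second moment}\label{s:second}

In this section $\ell=1$ and $r\to\infty$. We work in the configuration model and prove the following.

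\begin{lemma}\label{second}
We have $\E(Z^2)\leq(1+o(1))(\E Z)^2$.
\end{lemma}

\subsection{Pairs of cycles}

The decomposition used here follows~\cite[Sections~3 and~5]{AGIR}. Fix a set $F_1$ of $t$ parts projecting to a loose Hamilton cycle $H$. Call a point \emph{free} if it lies in no part of $F_1$. There are $Bt$ free points: $r-2$ at each vertex of degree $2$ in $H$, and $r-1$ at each vertex of degree $1$.

Let $R_a$ be the number of sets $F_2$ projecting to a loose Hamilton cycle which consist of $t-a$ parts of $F_1$ and $a$ \emph{new} parts made of free points. By symmetry,
\begin{equation}\label{planted}
\frac{\E(Z^2)}{\E Z}=\E(Z\mid F_1\subseteq\cF)=1+\sum_{a=1}^tR_a\,\frac{\Pi(Bt-sa)}{\Pi(Bt)}.
\end{equation}

Fix the set $I=F_1\cap F_2$, and suppose that it forms $b$ paths. Then $b\leq\min\{a,t-a\}$. Of the vertices not covered by $I$, exactly $a-b$ have degree $2$ in $H$ and $(s-2)a$ have degree $1$.

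Orient $F_2$. Between two successive new parts lies a \emph{junction}, which is either one of the $b$ paths or a single uncovered vertex. Each junction carries an ordered pair of free points, belonging to the new parts before and after it. For a path with $i$ edges, the number of choices for this pair is
\[
w_i=\begin{cases}(B+r-2)^2-2(r-2)^2-(s-2)(r-1)^2=B^2+A(r-3)+1&\text{if }i=1,\\ 2B^2&\text{if }i\geq2.\end{cases}
\]
For $i=1$ this counts pairs of free points at distinct vertices of the edge. For $i\geq2$ we use that each end edge has $(r-2)+(s-2)(r-1)=B$ free points at its vertices of degree $1$ in the path.

Next we choose the $a-b$ uncovered vertices that will be junctions, with an ordered pair of free points at each, and one free point at every other uncovered vertex. The number of choices is
\[ [y^{a-b}]\,\big((r-2)+(r-2)(r-3)y\big)^{a-b}\big((r-1)+(r-1)(r-2)y\big)^{(s-2)a}. \]
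Rescaling $y$ by the factor $1/((r-1)(s-2))$ shows that this coefficient equals
\[ w_0^{\,a-b}\left(\frac{B}{s-2}\right)^{(s-2)a}\Pr(T_{a,b}=a-b),\qquad\text{where } w_0=(r-2)(A-2). \]
Here $T_{a,b}$ is a sum of independent Bernoulli variables, of which $a-b$ have mean $(r-3)/(A-2)$ and $(s-2)a$ have mean $(r-2)/B$. Let $q_a$ be the maximum of $\Pr(T_{a,b}=a-b)$ over $0\leq b\leq\min\{a,t-a\}$.

Finally, we order the $a$ junctions cyclically, distribute the other $(s-2)a$ chosen points among the new parts, and divide by $2$ to forget the orientation.

To sum over $I$, orient $H$ and mark one of the $a$ parts of $F_1\setminus I$. The marked set $I$ is specified by the position of the mark and the numbers $i_1,\ldots,i_a\geq0$ of parts of $I$ that directly follow the successive parts of $F_1\setminus I$. Exactly $a-b$ of these numbers are zero. Hence
\begin{equation}\label{Ra}
R_a\leq\frac{(a-1)!\,((s-2)a)!}{2\,((s-2)!)^a}\left(\frac{B}{s-2}\right)^{(s-2)a}q_a\;\frac ta\sum_{i_1+\cdots+i_a=t-a}w_{i_1}\cdots w_{i_a}.
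\end{equation}

\subsection{A renewal process}

Since $B=A-1$, we have $w_1+2B=A(A+r-3)$ and $w_1-2B^2=A(r-1-A)$. These give the exact identities
\begin{align*}
\sum_{i\geq0}w_iA^{-i}&=w_0+\frac{w_1+2B}{A}=(r-1)B,\\
\sum_{i\geq0}i\,w_iA^{-i}&=2A+\frac{w_1-2B^2}{A}=(r-1)s.
\end{align*}
So we may define a random variable $\xi$ by $\Pr(\xi=i)=w_iA^{-i}/((r-1)B)$, and it satisfies $1+\E\xi=1/\alpha^*$. Let $S_a$ be the sum of the first $a$ terms in a sequence of independent copies of $1+\xi$. Then
\begin{equation}\label{renewal}
\sum_{i_1+\cdots+i_a=t-a}w_{i_1}\cdots w_{i_a}=A^t\left(\frac{B}{s-1}\right)^a\Pr(S_a=t).
\end{equation}
Put $a^*=\alpha^*t$ and $z_a=(a-a^*)^2/t$.

\begin{lemma}\label{tail}
For every fixed $C>0$ we have $\sum_{a=1}^t\Pr(S_a=t)\,e^{Cz_a}\leq1+o(1)$.
\end{lemma}

\begin{proof}
Fix $L>C$. For $i\geq1$ we have $w_i\leq2B^2$, and so $\Pr(\xi=i)\leq2(s-1)A^{-i}$. Hence the nonnegative function $\Lambda(\theta)=\ln\E e^{\theta(\xi-\E\xi)}$ is $O(\theta^2/r)$ for $|\theta|\leq2L$.

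Stop the martingale $\exp(\theta(S_a-a/\alpha^*)-a\Lambda(\theta))$ at the first $a$ with $S_a\geq t$. This stopping time is at most $t$, and it equals $a$ when $S_a=t$. Therefore
\[ \sum_{a=1}^t\Pr(S_a=t)\,e^{\theta(a^*-a)/\alpha^*}\leq e^{t\Lambda(\theta)}. \]
For $0\leq z\leq t$, take $\theta=\pm2L\sqrt{z/t}$ to obtain
\[ \sum_{a:\,z_a\geq z}\Pr(S_a=t)\leq2e^{-2Lz+O(z/r)}\leq2e^{-Lz}. \]
For $z>t$ this sum is empty. The events $S_a=t$ are disjoint, so the sum in the lemma is at most
\[ 1+\int_0^\infty Ce^{Cz}\cdot2e^{-Lz}\,dz=1+\frac{2C}{L-C}. \]
As $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{second}]
Write $\alpha=a/t$ and $g(x)=x\ln x$, and define
\[ \psi(\alpha)=g(\alpha)+\alpha\ln B+\frac{g(B-s\alpha)-g(B)}{s}. \]
By (\ref{Pi}), (\ref{Ra}), (\ref{renewal}) and Stirling's formula, the $a$th summand of (\ref{planted}) is at most
\[ \big(1+O(1/a)\big)\,\frac{\pi\sqrt{s-2}}{\alpha}\,q_a\,A^t\,e^{n\psi(\alpha)}\Pr(S_a=t). \]
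From $B-s\alpha^*=\alpha^*B$ we find that $\psi'(\alpha^*)=0$ and $\psi(\alpha^*)=(B/s)\ln\alpha^*$. Dividing by (\ref{EZ}) therefore gives
\begin{equation}\label{ratio}
\frac{\E(Z^2)}{(\E Z)^2}\leq o(1)+(1+o(1))\sum_{a=1}^t\gamma_a\,e^{n(\psi(\alpha)-\psi(\alpha^*))}\Pr(S_a=t),
\end{equation}
where
\[ \gamma_a=\big(1+O(1/a)\big)\,\frac{\sqrt{2\pi(s-2)n}}{(s-1)\,\alpha}\;q_a. \]

We first bound the exponent. On $(0,1]$ we have $\psi''(x)=1/x+O(1/r)$. Also $|\alpha-x|/x\leq|\alpha-\alpha^*|/\alpha^*$ for all $x$ between $\alpha$ and $\alpha^*$, and $\alpha^*\to1$. Hence
\[ n\big(\psi(\alpha)-\psi(\alpha^*)\big)=n\int_{\alpha^*}^{\alpha}(\alpha-x)\psi''(x)\,dx\leq2n(\alpha-\alpha^*)^2=2(s-1)z_a. \]

We claim that $\gamma_a\leq(1+o(1))e^{z_a}$, uniformly in $a$. If $a<t/2$, then $\gamma_a=O(t^{3/2})$ while $z_a\geq t/9$, so the claim holds. Suppose that $a\geq t/2$. The variable $T_{a,b}$ has $(s-1)a-b\geq n-s(t-a)$ summands, each with mean $1/(s-1)+O(1/r)$. So its variance $V$ satisfies
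\[ V\geq\big(1-O(1/r)\big)\,\frac{(s-2)n}{(s-1)^2}\left(1-\frac{s(1-\alpha)}{s-1}\right), \]
where the last factor is at least $1/4$. The characteristic function of a sum of independent Bernoulli variables has modulus at most $e^{-V(1-\cos\theta)}$. By Fourier inversion, every point probability of $T_{a,b}$ is at most
\[ \frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos\theta)}\,d\theta=\frac{1+o(1)}{\sqrt{2\pi V}}. \]
Thus $\gamma_a\leq1+o(1)+O(1-\alpha)$. The claim follows because $1-\alpha\leq s/B+(1+z_a)/\sqrt t$.

Substitute both bounds into (\ref{ratio}) and apply Lemma~\ref{tail} with $C=2s-1$.
\end{proof}

\section{Larger overlaps and the effect of short paths}\label{s:paths}

Now let $\ell\geq2$, with $d=s-\ell$ and $t=n/d$, and let $H$ be the cycle (\ref{cycle}). By (\ref{rstar}), the expected number of copies of $H$ in $G_p$ is
\[ \mu=\frac{n!\,p^t}{2t\lambda^t}=\left(\frac{r}{r^*}\right)^t. \]
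In this section we assume that $\mu\to\infty$. In particular $r=\Omega(n)$ and $pn^d=\Omega(1)$.

Let $\varphi$ be a uniformly random permutation of the vertices. For a hypergraph $I$, let $v(I)$ be the number of vertices it covers. Let $\emb(I,U)$ be the number of injections of these vertices into $[n]$ that map every edge of $I$ to an edge of $U$. Thus $\Pr(\varphi I\subseteq U)=\emb(I,U)/(n)_{v(I)}$. Define
\[ f_j=\sum_{I\subseteq H,\ |I|=j}p^{-j}\Pr(\varphi I\subseteq H). \]

\subsection{Large intersections}

Estimates similar to the following appear in~\cite{Chin,NS}. We include a proof of the form that we need.

\begin{lemma}\label{large}
We have $\lim_{J\to\infty}\limsup_{n\to\infty}\sum_{j>J}f_j=0$.
\end{lemma}

\begin{proof}
Clearly $f_t=1/\mu=o(1)$. Let $I\subseteq H$ have $j$ edges, where $1\leq j<t$, and put $a=t-j$. Suppose that $I$ consists of $R$ runs of consecutive edges, separated by $R$ gaps. A gap of $g$ edges is \emph{open} if $gd\geq\ell$. Let $b$ be the number of open gaps, so that $I$ has $\max\{b,1\}$ components. Then
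\begin{equation}\label{vI}
v(I)=dj+z,\qquad\text{where}\quad z=\sum_{\text{gaps}}\min\{gd,\ell\}\in[R+b,\,\ell R].
\end{equation}
Below, $C\geq1$ denotes a constant depending only on $s$, which may increase from line to line.

An embedding of $I$ in $H$ induces a map on edges. The size of the intersection of two intersecting edges determines their distance around $H$. So each component of $I$ is mapped by a rotation or reflection of $\mathbb{Z}_t$, and different components are mapped to disjoint arcs. If $b\leq1$, there are at most $2t$ edge maps. If $b\geq2$, we place one component and then choose the order, directions and spacing of the others. This gives at most
\[ 2t\,(b-1)!\,2^{b-1}\binom{a-1}{b-1}\leq2t\,(2a)^{b-1} \]
edge maps.

Call a maximal set of covered vertices lying in the same edges of $I$ an \emph{atom}. Given the edge map, the embedding is determined up to permutations within atoms. At most $2sR$ atoms meet the first or last edge of a run. Every other atom is an atom of $H$ contained in $\{id,\ldots,id+d-1\}$ for some $e_i\in I$, and this block splits into atoms of $H$ of sizes $c$ and $d-c$. So each edge map comes from at most $\lambda^jC^R$ embeddings.

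Next, $(n-v(I))!=(da)!/(da)_z$, and $(da)_z\geq(da/e)^z\geq e^{-\ell R}a^{R+b}$. If $b=0$ then $a\leq\ell R$. So in all cases
\[ \Pr(\varphi I\subseteq H)\leq\frac ta\,\lambda^j\,\frac{(da)!}{n!}\left(\frac Ca\right)^R. \]
There are $\frac ta\binom{j-1}{R-1}\binom aR$ sets $I$ with $j$ edges and $R$ runs. Therefore
\[ f_j\leq\frac{t^2}{a^2}\left(\frac\lambda p\right)^j\frac{(da)!}{n!}\,\Sigma_j,\qquad\text{where}\quad \Sigma_j=\sum_{R=1}^{\min\{a,j\}}\frac{j^{R-1}C^R}{(R-1)!\,R!}\leq e^{2\sqrt{Cj}}. \]
Put $p^*=r^*/N$, so that $p=p^*\mu^{1/t}$ and $(p^*/\lambda)^t=2t/n!$. By Stirling's formula,
\[ (e/n)^d\leq p^*/\lambda\leq(2t)^{1/t}(e/n)^d. \]

If $j\leq t/2$, then $(da)!/n!\leq(2/n)^{dj}$, and so $f_j\leq4(2/e)^je^{2\sqrt{Cj}}$. This bound is summable and does not depend on $n$.

If $j>t/2$, then $(\lambda/p)^j\leq\mu^{-1/2}(p^*/\lambda)^a\,n!/(2t)$. Together with $(da)!\leq e\sqrt{da}\,(da/e)^{da}$, this gives
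\[ f_j=O(\mu^{-1/2})\,(2t)^{a/t}\,a^{-3/2}\,(a/t)^a\;t\,\Sigma_j. \]
For $\sqrt t<a<t/2$ we have $a\ln(t/a)\geq\frac12\sqrt t\ln t$, so these terms sum to $o(1)$. For $a\leq\sqrt t$, the numbers $(Ct)^R/((R-1)!\,R!)$ increase with $R\leq a$, so $t\Sigma_j\leq a^2(Ct)^a/(a!)^2$. Hence $f_j=O(\mu^{-1/2})\sqrt a\,(Ce)^a/a!$, and these terms sum to $O(\mu^{-1/2})=o(1)$.
\end{proof}

\subsection{Short paths}

In this subsection we assume that
\begin{equation}\label{critical}
\ell=2\qquad\text{and}\qquad pn^d\to\eta<\infty.
\end{equation}
Then $r=\Theta(n)$ and $\eta\geq\lambda e^d$. Let $P_k$ be the path with edges $\{id,\ldots,id+s-1\}\subseteq\mathbb{Z}$ for $0\leq i<k$. It has $dk+2$ vertices. Counting atoms as above gives $|\Aut P_k|=O(\lambda^k)$, so we may define
\begin{equation}\label{sigma}
\beta_k=\frac{|\Aut P_k|}{d^2\eta^k},\qquad \sigma^2=\sum_{k\geq2}\beta_k<\infty.
\end{equation}
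Let $\nu_k(U)$ be the number of copies of $P_k$ in $U$, divided by $t$. Then $\nu_k(H)\leq1$ for all $k$, with equality when $k$ is fixed.

\begin{lemma}\label{paths}
Suppose either that $X=U=H$, or that $X$ is a vertex-disjoint union of copies of $P_K$, for a fixed $K$, and $U$ has bounded maximum degree. Let $\cE$ be the event that at most $\sqrt n$ pairs of vertices lie both in an edge of $\varphi X$ and in an edge of $U$. Put
\[ \Theta=\frac{\Phi(\varphi X\cup U)}{\Phi(X)\,\Phi(U)}. \]
Then, uniformly in $U$, both $\E\Theta$ and $\E(\Theta\one_{\cE})$ equal
\[ \exp\Big(\sum_{k\geq2}\beta_k\,\nu_k(X)\,\nu_k(U)\Big)+o(1). \]
\end{lemma}

\begin{proof}
Let $x_v$ and $u_v$ be the degrees in $X$ and $U$, and let $j=|\varphi X\cap U|$. By (\ref{expand}),
\begin{equation}\label{Theta}
\Theta=\Gamma\,p^{-j}=\Gamma\sum_{I\subseteq X}(1/p-1)^{|I|}\,\one_{\varphi I\subseteq U},
\end{equation}
where
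\[ \ln\Gamma=-\frac1r\sum_vx_vu_{\varphi(v)}+\frac{(s-1)|X||U|}{m}+O\Big(\frac{j+1}{n}\Big). \]
In particular, $\Gamma$ is bounded.

First we show that the terms of (\ref{Theta}) with $|I|>J$ have expectation tending to zero as $n\to\infty$ and then $J\to\infty$. For $X=U=H$ this is Lemma~\ref{large}. In the other case, let $C$ denote a constant depending on $s$, $K$ and the degree bound. There are at most $(Cn)^b/b!$ sets $I\subseteq X$ with $b$ components. Each satisfies $\emb(I,U)\leq(Cn)^b$ and $d|I|+2b\leq v(I)\leq Cb$. Since $(n)_{v(I)}\geq(n/e)^{v(I)}$, together they contribute at most $C^b/b!$. This suffices, as $|I|>J$ implies $b>J/K$.

Now fix $J$, let $|I|\leq J$, and condition on the restriction of $\varphi$ to the vertices covered by $I$. The expected number of pairs counted in $\cE$ is $O(1)$. So $\cE$ holds with probability $1-o(1)$, and on this event $j=O(\sqrt n)$. The sum $\sum_vx_vu_{\varphi(v)}$ has mean $s^2|X||U|/n+O(1)$ and variance $O(n)$. Hence both $\Gamma$ and $\Gamma\one_{\cE}$ have conditional expectation $e^{-|X||U|/m}+o(1)$. As $p\to0$, it remains to evaluate
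\begin{equation}\label{small}
\sum_{I\subseteq X,\ |I|\leq J}p^{-|I|}\Pr(\varphi I\subseteq U).
\end{equation}

For a connected $T\subseteq X$ with at most $J$ edges, put $\chi(T)=\emb(T,U)\,p^{-|T|}n^{-v(T)}$. Here $\emb(T,U)=O(n)$. So (\ref{vI}) shows that $\chi(T)=O(1/n)$, and that $\chi(T)=O(1/n^2)$ unless $T$ is a copy of some $P_k$. Thus the sum $\chi_k$ of $\chi(T)$ over all $T$ with $k$ edges satisfies
\[ \chi_k=\beta_k\,\nu_k(X)\,\nu_k(U)+o(1). \]
If $I$ has components $T_1,\ldots,T_b$, then $\emb(I,U)=\prod_i\emb(T_i,U)+O(n^{b-1})$. So the corresponding term of (\ref{small}) is $\prod_i\chi(T_i)+O(n^{-b-1})$. There are $O(n^b)$ tuples $(T_1,\ldots,T_b)$, and only $O(n^{b-1})$ of them fail to be vertex-disjoint. It follows that, up to $o(1)$, the sum (\ref{small}) equals the sum of the coefficients of $y^0,\ldots,y^J$ in $\exp(\sum_{k\leq J}\chi_ky^k)$.

The numbers $\beta_k\nu_k(X)\nu_k(U)$ are dominated by a fixed summable sequence, so we may let $J\to\infty$. Finally, $\chi_1=|X||U|/m+o(1)$, and so the term $k=1$ cancels the factor $e^{-|X||U|/m}$.
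\end{proof}

\subsection{The limiting distribution}

Part~(b) below has the same form as Chin's theorem for the binomial model~\cite{Chin}, except that the term $k=1$ is missing from $\sigma^2$. His proof uses small subgraph conditioning and a central limit theorem for path counts. In place of that central limit theorem, we approximate $Y^{(2)}$ by a power of another subhypergraph count, so that only moments are needed.

\begin{thm}\label{distribution}
Fix $s>\ell\geq2$, suppose that $r\leq N$ and $(r/r^*)^t\to\infty$, and let $W=Y^{(\ell)}/\E Y^{(\ell)}$.
\begin{itemize}
\item[\emph{(a)}] If $r/n\to\infty$, which always holds when $\ell\geq3$, then $W\to1$ in probability.
\item[\emph{(b)}] If \emph{(\ref{critical})} holds, then $W$ converges in distribution to $\exp(\sigma\mathcal{N}-\sigma^2/2)$, where $\mathcal{N}$ is standard normal and $\sigma^2$ is given by \emph{(\ref{sigma})}.
\end{itemize}
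\end{thm}

\begin{proof}
(a) By Theorem~\ref{prob} and (\ref{expand}),
\[ \E(W^2)\sim\E\big(p^{-|\varphi H\cap H|}\big)\leq1+\sum_{j\geq1}f_j. \]
Fix $j\geq1$. There are $O(n^b)$ sets $I\subseteq H$ with $j$ edges and $b$ components. Each has $\emb(I,H)=O(n^b)$ and $v(I)\geq dj+\ell b$. Hence $f_j=O(n^{2-\ell}(pn^d)^{-j})$. This is $o(1)$, because either $\ell\geq3$, or $\ell=2$ and $pn^d=\Theta(r/n)\to\infty$. Lemma~\ref{large} now gives $\E(W^2)\to1$, and Chebyshev's inequality applies.

(b) Theorem~\ref{prob} and Lemma~\ref{paths} give $\E(W^2)\to e^{\sigma^2}$. Fix $K\geq2$, and let $F$ consist of $\lfloor t/K^2\rfloor$ vertex-disjoint copies of $P_K$. Then $\nu_k(F)=\theta_k/K+o(1)$, where $\theta_k=\max\{0,\,1-(k-1)/K\}$. Put
\[ \tau_1=\sum_{k\geq2}\beta_k\theta_k,\qquad \tau_2=\sum_{k\geq2}\beta_k\theta_k^2. \]
Let $V$ be the number of copies of $F$ in $G$, divided by its expectation. We claim that, for each fixed $h\geq1$,
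\begin{equation}\label{moments}
\E(V^h)\to\exp\left(\binom h2\frac{\tau_2}{K^2}\right),\qquad
\E(WV^h)\to\exp\left(\frac{h\tau_1}{K}+\binom h2\frac{\tau_2}{K^2}\right).
\end{equation}

Let $U_0$ be $F$ or $H$, respectively, and let $U_i=U_{i-1}\cup\varphi_iF$ for independent random permutations $\varphi_i$. By Theorem~\ref{prob}, each moment in (\ref{moments}) is asymptotic to
\[ \E\prod_{i}\frac{\Phi(U_i)}{\Phi(U_{i-1})\,\Phi(F)}, \]
with $h-1$ or $h$ factors, respectively. By Lemma~\ref{paths}, every factor has bounded conditional expectation given the earlier permutations. The same lemma shows that requiring $\cE$ at every step changes the expectation by $o(1)$.

Suppose that $\cE$ holds at step $i$, and let $k\leq K$. A copy of $P_k$ that has an edge in $U_{i-1}$ and an edge in $\varphi_iF$ contains one of the pairs counted in $\cE$. Each pair lies in $O(1)$ copies, so
\[ \nu_k(U_i)=\nu_k(U_{i-1})+\nu_k(F)+o(1). \]
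Applying Lemma~\ref{paths} to the factors in turn, from last to first, proves (\ref{moments}).

Let $c_K=\exp(-\binom K2\tau_2/K^2)$. By (\ref{moments}) with $h=K$ and $h=2K$,
\[ \E\big((W-c_KV^K)^2\big)\longrightarrow e^{\sigma^2}-2e^{\tau_1}+e^{\tau_2}. \]
As $K\to\infty$, both $\tau_1$ and $\tau_2$ tend to $\sigma^2$. So this limit tends to $0$, and $c_K\to e^{-\sigma^2/2}$.

The limiting moments of $V$ in (\ref{moments}) are those of $V_K=\exp(\sqrt{\tau_2}\,\mathcal{N}/K-\tau_2/(2K^2))$. By dominated convergence, the moments of $K(V_K-1)$ tend to those of $\sigma\mathcal{N}$ as $K\to\infty$. Now let $K=K(n)\to\infty$ sufficiently slowly. Then $W-c_KV^K\to0$ in probability, and $K(V-1)\to\sigma\mathcal{N}$ in distribution by the method of moments. Hence $V^K\to e^{\sigma\mathcal{N}}$ in distribution, which proves~(b).
\end{proof}

\section{Proof of the threshold results}\label{s:proofs}

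\begin{proof}[Proof of Theorem~\ref{count}]
The formula for $\E Y$ is contained in Lemma~\ref{transfer}. That lemma and Lemma~\ref{second} give
\[ 1\leq\frac{\E(Y^2)}{(\E Y)^2}\leq(1+o(1))\,\frac{\E(Z^2)}{(\E Z)^2}\leq1+o(1). \]
Convergence in probability follows from Chebyshev's inequality.
\end{proof}

For bounded degrees we use two results of Altman, Greenhill, Isaev and Ramadurai~\cite[Theorems~1.1 and~1.2]{AGIR}. For fixed $r\geq2$ and $s\geq3$, they state that a.a.s.\ $Y>0$ if $r>\rho(s)$, that a.a.s.\ $Y=0$ if $r\leq\rho(s)$, and that a.a.s.\ $Y^{(\ell)}=0$ for $2\leq\ell<s$. When $r=1$ there is no Hamilton cycle of any kind.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that every subsequence has a further subsequence along which the stated limit holds. So we may assume that $r$ is constant or that $r\to\infty$. The first case is covered by the results just quoted. In the second, Theorem~\ref{count} shows that a.a.s.\ $Y>0$.
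\end{proof}

\begin{proof}[Proof of Theorem~\ref{overlap}]
Let $\mu=(r/r^*)^t$, and note that $r^*/t=\Theta(n^{\ell-2})$.

If $(r-r^*)/n^{\ell-2}\to+\infty$, then $\mu\geq1+t(r-r^*)/r^*\to\infty$. Passing to a subsequence, we may assume that $r/n\to\infty$ or that (\ref{critical}) holds. In both cases the limit in Theorem~\ref{distribution} is almost surely positive, so a.a.s.\ $Y^{(\ell)}>0$.

If $(r-r^*)/n^{\ell-2}\to-\infty$, then $\mu\leq\exp(t(r-r^*)/r^*)\to0$. Constant degrees are covered by~\cite{AGIR}, so we may assume that $r\to\infty$. By Theorem~\ref{prob} and (\ref{expand}),
\[ \E Y^{(\ell)}=(1+o(1))\,\mu\,e^{O(n/r)}. \]
This is $O(\mu)$ when $r\geq r^*/2$, and it is at most $2^{-t}e^{o(n)}$ otherwise. Hence $\E Y^{(\ell)}\to0$, and Markov's inequality completes the proof.
\end{proof}

\end{document}
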